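\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Equivalence of Deterministic One-Counter Automata with Reversal-Bounded Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Equivalence is known to be decidable for deterministic one-counter automata
(Valiant and Paterson, 1975) and for deterministic automata with
reversal-bounded counters (Ibarra, 1978). We prove that it is decidable for
their common extension: deterministic automata with one unrestricted counter,
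any number of reversal-bounded counters, and silent moves. Inclusion is
undecidable for this model.

First, we show that if two such machines differ, then the least witness with any
given Parikh image is a product of boundedly many powers of short words.
Consequently, the Parikh image of their symmetric difference is effectively
semilinear. Secondly, we allow a bounded number of nondeterministic steps per
run. Then multiplicity equivalence is decidable, and so is language equivalence
of unambiguous machines.
\end{abstract}

\section{Introduction}

For which infinite-state systems can one decide whether two processes have the
same behaviours? For deterministic counter systems, the classical positive
answers come from two different methods.

The first method decides \emph{inclusion} by searching the product of the two
systems for a witness. It applies to counters that cannot be tested for zero, and
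to \emph{reversal-bounded} counters, which switch between increasing and
decreasing only a bounded number of times. It fails once each system has a
counter with unrestricted zero tests, because the product is then a Minsky
machine. The second method copes with one such counter on each side, and decides
\emph{equivalence} only. It rests on the fact that in equivalent configurations
the two counters are either irrelevant or almost linearly related.

We consider machines that have both kinds of storage: one unrestricted counter
and any number of reversal-bounded ones. They include deterministic one-counter
automata that accumulate integer costs and accept subject to a Presburger
condition on the totals. Neither method applies to them. Their product is again
a Minsky machine, and the two unrestricted counters may hold unrelated
quantities. Moreover, the machines may disagree on many words that the other
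counters rule out only at the very end.

\emph{Related work}.
Valiant and Paterson~\cite{VP75} prove that equivalence of deterministic
one-counter automata is decidable, and B\"ohm, G\"oller and
Jan\v{c}ar~\cite{BGJ13} show that it is NL-complete. Inclusion is
undecidable~\cite{Val73}. S\'enizergues~\cite{Sen01} extends the decidability of
equivalence to deterministic pushdown automata. Mathew et
al.~\cite{MPSS23,MPSS24} treat weighted automata with a deterministic counter.
None of these models has additional counters that can be tested.

Ibarra~\cite{Iba78} shows that emptiness is decidable for pushdown automata with
reversal-bounded counters. He also decides inclusion, and hence equivalence, for
deterministic machines in which \emph{all} counters are reversal-bounded. Similar
results hold for deterministic and unambiguous Parikh
automata~\cite{KR03,CFM13,BCKN20}. To our knowledge, equivalence in the presence
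of an unrestricted counter on both sides was not known to be decidable.

Without zero tests, Hofman and Totzke~\cite{HT14} show that trace inclusion for
deterministic one-counter nets is NL-complete. They rewrite witnesses, using
monotonicity, until only a few loops are iterated. Czerwi\'nski and
Hofman~\cite{CH22} decide inclusion for boundedly ambiguous vector addition
systems.

\emph{Our contribution}.
First, we show that equivalence is decidable for deterministic machines with one
unrestricted and any number of reversal-bounded counters
(Theorem~\ref{thm:main}). As in~\cite{HT14}, the reason is that witnesses can be
chosen to iterate only a few short words. Zero tests destroy monotonicity, and we
can no longer rewrite one witness into another. Instead we rewrite a word into a
\emph{linear combination} of smaller words that has the same effect on every
configuration. If the word is a witness, then so is one of the smaller words.

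Our second result extends this to machines that make a bounded number of
nondeterministic steps. We can decide whether two of them have equally many
accepting runs on every word (Theorem~\ref{thm:guess}).

The use of linear dependence for equivalence testing goes back to
Sch\"utzenberger~\cite{Sch61}. We also use Shirshov's height
theorem~\cite{Shi57}, whose applications to formal languages
include~\cite{RR83}. The device of cancelling a sum of periodic functions by a
product of difference operators appears in, e.g.,~\cite{KS15}.

\section{Background}

Fix a finite, linearly ordered alphabet $\Sigma$. The \emph{Parikh image}
$\Psi(w)\in\N^\Sigma$ counts the letters of the word $w$. We compare words of
equal length lexicographically. For $N\in\N$ let
\[
 \B_N=\{u_1^{k_1}u_2^{k_2}\cdots u_N^{k_N}\mid u_i\in\Sigma^*,\ |u_i|\le N,\ k_i\in\N\}.
\]
A \emph{polynomial} is a finite rational linear combination of words.

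\begin{definition}[Machines]
A \emph{one-counter automaton with reversal-bounded counters} (OCR) has finitely
many states, an initial state, a set of final states, and counters
$z,y_1,\dots,y_k$ that range over $\N$ and start at $0$. A transition reads a
letter, the end marker $\dashv$, or $\eps$. It specifies for each counter whether
it must be zero or positive, adds $-1$, $0$ or $1$ to each counter, and changes
the state. Counters that are zero cannot be decremented.

The counter $z$ is unrestricted. Each $y_i$ goes through \emph{phases}
$0,1,\dots,r$, recorded in the state, where $r$ is part of the description. It is
never decremented in even phases and never incremented in odd ones, and the first
update in the opposite direction starts the next phase.

A configuration is \emph{stable} if it enables no $\eps$-transition. A word $w$
is \emph{accepted} if some run reads $w{\dashv}$ and ends in a stable
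configuration with a final state. The machine is \emph{deterministic} if any two
transitions enabled in the same configuration read different symbols, neither of
which is $\eps$.
\end{definition}

We write $L(\M)$ for the language of $\M$ and $\chi_\M$ for its characteristic
function. We need the following classical result, which holds even with a
pushdown store in place of $z$.

\begin{lemma}[Ibarra~\cite{Iba78}]\label{lem:ibarra}
For every OCR $\M$, the set $\Psi(L(\M))$ is effectively semilinear.
\end{lemma}

Let $\M$ be deterministic. For a stable configuration $c$ and a word $u$, we
write $c\cdot u$ for the stable configuration reached by reading $u$. It is
undefined if the run blocks or diverges.

Within a phase, a counter $y_i$ changes its status (zero or positive) at most
once. Its \emph{stage} is twice its phase, plus one if it is positive in an even
phase or zero in an odd one. Stages never decrease along a run. The \emph{rank} of
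a configuration is the sum of the stages of $y_1,\dots,y_k$. It is at most
$k(2r+1)$. While the rank is constant, the $y_i$ have no influence on the control
and can be treated as outputs. This leads to a simpler model.

\begin{definition}[Counter Transducers]
A \emph{counter transducer} $\A$ has a finite set $Q$ of states and
configurations $(q,h,v)\in Q\times\N\times\Z^m$. We call $h$ the \emph{height}
and $v$ the \emph{output}. For every state $q$ and letter $a$ there are exactly
two rules.
\begin{itemize}
\item The \emph{zero rule} maps $(q,0,v)$ to $(q',j,v+o)$, where $j\in\{0,1\}$.
\item The \emph{positive rule} applies if $h>0$. Either it is \emph{ordinary} and
maps $(q,h,v)$ to $(q',h+j,v+o)$, where $j\in\{-1,0,1\}$, or it is a \emph{reset}
and maps $(q,h,v)$ to $(q',0,v+o+h\,o')$.
\end{itemize}
The state $q'$, the number $j$ and the vectors $o,o'\in\Z^m$ depend only on the
rule.
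\end{definition}

Resets account for silent loops that empty the counter. The proof of the next
lemma is in Appendix~\ref{app:normal}.

\begin{lemma}[Normal Form]\label{lem:normal}
Given a deterministic OCR $\M$, one can compute a counter transducer $\A$ with
the following property. For every stable configuration $c$ of $\M$ there is a
configuration $\hat c$ of $\A$ such that, for all $u,u'\in\Sigma^*$, if
$\hat c\cdot u=\hat c\cdot u'$ and $c\cdot u$ is defined and has the same rank as
$c$, then $c\cdot u'=c\cdot u$.
\end{lemma}

In both models we let polynomials act linearly, from the right, on the rational
vector space whose basis is the set of (stable) configurations. An undefined
result counts as $0$.

\section{Equivalence of Deterministic Machines}

A \emph{witness} for $\M_1$ and $\M_2$ is a word accepted by exactly one of them.
We start with an example of the kind of cancellation that restricts the shape of
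least witnesses.

\begin{example}\label{ex:shift}
Let $a<b$ and consider the words $w(t)=a^{t_1}b^{t_2}a^{t_3}b^{t_4}a^{t_5}$.
Suppose that $\M_1$ uses $z$ to test $t_1=t_2$ and $t_3=t_4$, while $\M_2$ uses it
to test $t_2=t_3$ and $t_4=t_5$. Both may also test the total numbers of $a$'s and
$b$'s. Then $\M_1$ does not notice a shift of $t$ by $e_1=(1,1,-1,-1,0)$, and
$\M_2$ does not notice a shift by $e_2=(0,-1,-1,1,1)$. If all $t_i\ge3$, the
function $f=\chi_{\M_1}-\chi_{\M_2}$ therefore satisfies
\[
 f(w(t))=f(w(t+e_1))+f(w(t+e_2))-f(w(t+e_1+e_2)).
\]
The three words on the right are smaller than $w(t)$ and have the same Parikh
image. So $w(t)$ is not the least witness with its Parikh image, although we
cannot say in advance which of the three is a witness.
\end{example}

In general, a machine may react to a failed test by changing which quantities it
compares. We therefore look for identities that hold for all runs at once.

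\begin{definition}[Reducible Words]
A \emph{rewriting} of a word $w$ is a polynomial $w-\sum_u c_u u$ in which every
$u$ satisfies $\Psi(u)=\Psi(w)$ and $u<w$. A polynomial $\Gamma$ \emph{vanishes}
on a counter transducer $\A$ if $c\cdot\Gamma=0$ for every configuration $c$ of
$\A$. The word $w$ is \emph{reducible} if some rewriting of $w$ vanishes on $\A$.
\end{definition}

The product of a rewriting of $w$ and a rewriting of $w'$ is a rewriting of
$ww'$. In particular, a word with a reducible factor is reducible.

\begin{theorem}\label{thm:height}
For every counter transducer one can compute a number $N$ such that every word
outside $\B_N$ is reducible.
\end{theorem}

\begin{proof}[sketch; see Appendix~\ref{app:height} for the full proof]
Far above height zero, the transducer acts by matrices over a commutative ring.
These satisfy a polynomial identity. By Shirshov's theorem, every factor that is
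not a product of few powers of short words then has a rewriting that cancels all
runs that remain high. We call such factors windows.

Suppose first that the word contains many long periodic factors. We vary their
lengths, as in Example~\ref{ex:shift}. A run can impose a linear constraint on
these lengths only by coming down to height zero, so it cannot do so in two
consecutive periodic factors. Where these factors are isolated, the neighbouring
windows keep the run low. Hence every run that is not cancelled by a window
overlooks some shift of the lengths. The shifts come from a fixed finite set, and
the product of the corresponding difference operators cancels all runs.

If there are few long periodic factors, then the rest of the word can be cut into
windows of bounded length. The runs that survive these have bounded height. They
are described by larger matrices, and a second application of Shirshov's theorem
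finishes the proof.
\qed
\end{proof}

We now transfer this to machines. The statement is for arbitrary linear
combinations, of which $\chi_{\M_1}-\chi_{\M_2}$ is the main case.

\begin{theorem}\label{thm:witness}
Given deterministic OCRs $\M_1,\dots,\M_j$, one can compute a number $N'$ with the
following property. Let $f=\sum_i\alpha_i\chi_{\M_i}$ with $\alpha_i\in\Q$. If $w$
is the least word of its Parikh image with $f(w)\ne0$, then $w\in\B_{N'}$.
\end{theorem}

\begin{proof}
Let $\M$ be the disjoint union of the $\M_i$, and let $E$ bound the ranks of its
configurations. Take $\A$ from Lemma~\ref{lem:normal} and $N$ from
Theorem~\ref{thm:height}, and put $N'=E(N+1)+N$.

Let $\Gamma$ vanish on $\A$ and let $c$ be a stable configuration of $\M$. We claim
that $c\cdot\Gamma$ is a combination of configurations of strictly larger rank
than $c$. Group the words $u$ of $\Gamma$ by the configuration $\hat c\cdot u$.
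The coefficients in each group sum to zero. If some word of a group leads from
$c$ to a configuration of the same rank, then by Lemma~\ref{lem:normal} all words
of the group lead to that configuration, and they cancel. This proves the claim.
It follows that a product of $E+1$ polynomials that vanish on $\A$ maps every
stable configuration of $\M$ to $0$.

Now suppose $w\notin\B_{N'}$. Split off the shortest prefix that is not in $\B_N$,
and repeat this $E$ times in all. Each such prefix is a word of $\B_N$ followed by
one letter. As $w\notin\B_{N'}$, all $E$ prefixes exist and the remainder is not in
$\B_N$ either. So $w$ is a product of $E+1$ reducible words. The product of their
vanishing rewritings is a rewriting $w-\sum_uc_uu$ that maps every stable
configuration of $\M$ to $0$.

Acceptance of a word by $\M_i$ depends only on the stable configuration reached
before the end marker. Hence $\chi_{\M_i}(w)=\sum_uc_u\chi_{\M_i}(u)$ for each $i$,
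and so $f(w)=\sum_uc_uf(u)$. If $f(w)\ne0$, then $f(u)\ne0$ for some smaller word
$u$ with the same Parikh image.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Equivalence of deterministic OCRs is decidable. More generally, for $f$ as in
Theorem~\ref{thm:witness}, the set $\{\Psi(w)\mid f(w)\ne0\}$ is effectively
semilinear.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:witness} we may restrict $w$ to $\B_{N'}$. This is a finite
union of languages $u_1^*\cdots u_{N'}^*$, so it suffices to treat one of them.
For each $i$, let $X_i$ be the set of vectors $(k_1,\dots,k_{N'})$ such that
$\M_i$ accepts $u_1^{k_1}\cdots u_{N'}^{k_{N'}}$.

An OCR can read $a_1^{k_1}\cdots a_{N'}^{k_{N'}}$, for fresh letters $a_l$, and
simulate $\M_i$ on $u_l$ whenever it reads $a_l$. So $X_i$ is effectively
semilinear by Lemma~\ref{lem:ibarra}. The vectors on which $f$ is nonzero form a
Boolean combination of the $X_i$, and the required set of Parikh images is a
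linear image of it. Semilinear sets are effectively closed under these
operations~\cite{GS66}. For equivalence, take $f=\chi_{\M_1}-\chi_{\M_2}$ and test
for emptiness.
\qed
\end{proof}

\begin{corollary}
For deterministic OCRs, it is decidable whether two languages differ on only
finitely many words, and whether finitely many given languages partition
$\Sigma^*$.
\end{corollary}

\begin{proof}
A language is finite iff its Parikh image is. For the second claim, apply
Theorem~\ref{thm:main} to $f=1-\sum_i\chi_{\M_i}$.
\qed
\end{proof}

In contrast, emptiness of $L(\M_1)\setminus L(\M_2)$ and of $L(\M_1)\cap L(\M_2)$
is undecidable even without reversal-bounded counters~\cite{Val73}. Only the
symmetric difference as a whole is well behaved.

\section{Machines with Boundedly Many Guesses}

The proof of Theorem~\ref{thm:witness} used very little about the steps that raise
the rank. It needed only that a run contains boundedly many of them. We can
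therefore let such steps be nondeterministic.

\begin{definition}[Guesses]
An \emph{OCR with $b$ guesses} is a deterministic OCR together with a further set
of transitions, called \emph{guesses}. A guess reads a letter of $\Sigma$ and may
be taken only in a stable configuration. A run may take at most $b$ guesses, and
the number taken so far is recorded in the state.

We write $\#_\M(w)$ for the number of accepting runs on $w$. The machine is
\emph{unambiguous} if $\#_\M(w)\le1$ for all $w$.
\end{definition}

A guess may be available at every position, so such a machine can, for instance,
guess where the last occurrence of a letter is. Language equivalence is
undecidable with a single guess. Indeed, for deterministic one-counter languages
$L_1,L_2$, such a machine accepts $(\Sigma^*\setminus L_1)\cup L_2$, which is
$\Sigma^*$ iff $L_1\subseteq L_2$. Counting runs restores decidability.

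\begin{theorem}\label{thm:guess}
Given OCRs $\M_1,\M_2$ with boundedly many guesses, it is decidable whether
$\#_{\M_1}=\#_{\M_2}$. In particular, language equivalence is decidable if both
are unambiguous.
\end{theorem}

\begin{proof}
Let $c\cdot u$ now be the sum, over all runs from $c$ on $u$ that end in a stable
configuration, of that configuration. Add the number of guesses taken to the
rank, and construct $\A$ from the machines without their guesses. Runs that take a
guess end in a larger rank. The remaining terms of $c\cdot\Gamma$ behave as in the
proof of Theorem~\ref{thm:witness}. Since $\#_{\M_i}(w)$ is a linear function of
the vector reached on $w$, that proof yields a number $N'$ such that
$\#_{\M_1}=\#_{\M_2}$ iff the two functions agree on $\B_{N'}$.

Fix a language $u_1^*\cdots u_{N'}^*$ and one of the machines. An accepting run on
the word with exponent vector $\kappa$ is determined by the sequence of its
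guesses and the vector $\xi$ of their positions. Fix the sequence, for which there
are finitely many choices. The set of pairs $(\kappa,\xi)$ that describe accepting
runs is effectively semilinear by Lemma~\ref{lem:ibarra}: an OCR can store the
positions in additional reversal-bounded counters and compare them with numbers
given at the end of its input.

This set is effectively a disjoint union of linear sets with linearly independent
periods~\cite{ES69,Ito69}. No period has $\kappa$-part zero, because each $\kappa$
admits only finitely many $\xi$. Hence the series
\[
 \sum_\kappa\#_{\M_i}\bigl(u_1^{\kappa_1}\cdots u_{N'}^{\kappa_{N'}}\bigr)\,X^\kappa
\]
is a computable sum of terms $X^{\beta}/\prod_l(1-X^{\gamma_l})$, where $\beta$ and
the $\gamma_l$ are the $\kappa$-parts of a base and its periods. It remains to
compare two rational functions.
\qed
\end{proof}

\section{Conclusion}

We have shown that equivalence is decidable for deterministic automata with one
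unrestricted counter and any number of reversal-bounded counters. The proof gives
a computable bounded language that contains a witness for every Parikh image that
has one. It extends to counting the runs of machines with boundedly many guesses.
The bounds it produces are very large, and we do not determine the complexity of
the problem.

Two natural extensions remain open: replacing the unrestricted counter by a
pushdown store, and replacing the reversal-bounded counters by Petri net places.
For the second, Theorem~\ref{thm:witness} is false, as the weak doubling of
Hopcroft and Pansiot~\cite{HP79} shows. Start with counter values $(1,0)$. In one
state, let $a$ add $(-1,1)$. In another, let $c$ add $(2,-1)$, and let $b$ and $d$
switch between the two states. The word
$\prod_{i=0}^{j}a^{2^i}b\,c^{2^i}d$ is the only trace with its Parikh image, and no
$\B_N$ contains all these words.

\begin{thebibliography}{99}

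\bibitem{AL50} S.~A. Amitsur and J.~Levitzki. Minimal identities for algebras.
\emph{Proc. Amer. Math. Soc.} 1, 1950.

\bibitem{BK12} A.~Ya. Belov and M.~I. Kharitonov. Subexponential estimates in
Shirshov's theorem on height. \emph{Sbornik: Mathematics} 203(4), 2012.

\bibitem{BGJ13} S.~B\"ohm, S.~G\"oller and P.~Jan\v{c}ar. Equivalence of
deterministic one-counter automata is NL-complete. In \emph{STOC}, 2013.

\bibitem{BCKN20} A.~Bostan, A.~Carayol, F.~Koechlin and C.~Nicaud.
Weakly-unambiguous Parikh automata and their link to holonomic series. In
\emph{ICALP}, 2020.

\bibitem{CFM13} M.~Cadilhac, A.~Finkel and P.~McKenzie. Unambiguous constrained
automata. \emph{Int. J. Found. Comput. Sci.} 24(7), 2013.

\bibitem{CH22} W.~Czerwi\'nski and P.~Hofman. Language inclusion for
boundedly-ambiguous vector addition systems is decidable. arXiv:2202.08033, 2022.

\bibitem{ES69} S.~Eilenberg and M.~P. Sch\"utzenberger. Rational sets in
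commutative monoids. \emph{J. Algebra} 13, 1969.

\bibitem{GS66} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas,
and languages. \emph{Pacific J. Math.} 16, 1966.

\bibitem{HT14} P.~Hofman and P.~Totzke. Trace inclusion for one-counter nets
revisited. arXiv:1404.5157, 2014.

\bibitem{HP79} J.~E. Hopcroft and J.-J. Pansiot. On the reachability problem for
5-dimensional vector addition systems. \emph{Theor. Comput. Sci.} 8, 1979.

\bibitem{Iba78} O.~H. Ibarra. Reversal-bounded multicounter machines and their
decision problems. \emph{J. ACM} 25(1), 1978.

\bibitem{Ito69} R.~Ito. Every semilinear set is a finite union of disjoint linear
sets. \emph{J. Comput. Syst. Sci.} 3, 1969.

\bibitem{KS15} J.~Kari and M.~Szabados. An algebraic geometric approach to
Nivat's conjecture. In \emph{ICALP}, 2015.

\bibitem{KR03} F.~Klaedtke and H.~Rue{\ss}. Monadic second-order logics with
cardinalities. In \emph{ICALP}, 2003.

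\bibitem{MPSS23} P.~Mathew, V.~Penelle, P.~Saivasan and A.~V. Sreejith. Weighted
one-deterministic-counter automata. arXiv:2301.13456, 2023.

\bibitem{MPSS24} P.~Mathew, V.~Penelle, P.~Saivasan and A.~V. Sreejith.
Equivalence of deterministic weighted real-time one-counter automata.
arXiv:2411.03066, 2024.

\bibitem{RR83} A.~Restivo and C.~Reutenauer. Some applications of a theorem of
Shirshov to language theory. \emph{Information and Control} 57, 1983.

\bibitem{Sch61} M.~P. Sch\"utzenberger. On the definition of a family of
automata. \emph{Information and Control} 4, 1961.

\bibitem{Sen01} G.~S\'enizergues. $L(A)=L(B)$? Decidability results from complete
formal systems. \emph{Theor. Comput. Sci.} 251, 2001.

\bibitem{Shi57} A.~I. Shirshov. On rings with identity relations. \emph{Mat.
Sbornik} 43(85), 1957.

\bibitem{Val73} L.~G. Valiant. \emph{Decision Procedures for Families of
Deterministic Pushdown Automata}. PhD thesis, University of Warwick, 1973.

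\bibitem{VP75} L.~G. Valiant and M.~S. Paterson. Deterministic one-counter
automata. \emph{J. Comput. Syst. Sci.} 10, 1975.

\end{thebibliography}

\appendix

\section{Normal Form}\label{app:normal}

\begin{proof}[of Lemma~\ref{lem:normal}]
We first turn the counters $y_i$ into outputs. Let $\M'$ be the following
one-counter automaton with $\eps$-moves and outputs in $\Z^k$. Its states are a
sink and the pairs of a state of $\M$ and a status (zero or positive) for each
$y_i$. It simulates $\M$ on $z$, assumes that the statuses never change, and emits
the updates of the $y_i$ as output. It moves to the sink if $\M$ would start a new
phase, increment a $y_i$ that is zero, block, or diverge.

Let $c$ be stable, with vector $y$ of values of the $y_i$. Start $\M'$ in the
corresponding configuration and let it read $u$, with total output $o$. Outside the
sink, each $y_i$ is updated in one direction only. So $c\cdot u$ is defined and has
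the rank of $c$ iff $\M'$ avoids the sink and every positive coordinate of $y$ is
positive in $y+o$. In that case, $c\cdot u$ consists of the state and counter of
$\M'$ and the vector $y+o$. Both the condition and the result depend only on $c$
and on the configuration and output reached by $\M'$.

It remains to remove the $\eps$-moves. Let $\M'$ have $n$ states and put
$D=(2n+3)!$. A terminating sequence of $\eps$-moves never rises more than $n$ above
its starting height. Otherwise it would repeat a state at a greater height, with a
positive counter in between, and would not terminate. In particular, termination is
decidable.

Consider reading one letter, and the $\eps$-moves after it, from a height $h\ge D$.
As long as the counter is positive, the moves do not depend on $h$. There are three
cases.
\begin{enumerate}
\item They stop after at most $n+1$ steps.
\item They enter an $\eps$-cycle of nonnegative effect, and the result is the sink.
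\item They enter an $\eps$-cycle of effect $-\mu<0$, where $\mu\le n$, and the
counter runs down to zero. The result is the sink or has height at most $n$.
Increasing $h$ by $D$ adds $D/\mu$ traversals of the cycle and changes nothing else.
\end{enumerate}
The transducer $\A$ stores $h\bmod D$ in its state and has height
$\lfloor h/D\rfloor$. The first two cases give ordinary rules, and the third gives a
reset. From a height $h<D$ the result has height less than $2D$, which gives the
zero rules. Thus $\A$ tracks the configuration and output of $\M'$ until the sink is
reached. We let $\hat c$ be the encoding of $c$, with output $0$.
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:height}}\label{app:height}

Fix a counter transducer $\A$ with $n$ states and outputs in $\Z^m$. By adding
coordinates, we may assume that the output includes the Parikh image of the word
read. A polynomial that vanishes on the extended transducer also vanishes on the
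original one. All constants below are computable from $\A$.

We first construct windows (Lemma~\ref{lem:window}) and analyse runs on periodic
words (Lemmas~\ref{lem:runs} and~\ref{lem:unit}). We then show that a word with many
long periodic factors is reducible (Lemma~\ref{lem:long}), and finally deal with the
parts between these factors.

\subsection*{Windows}

Shirshov's height theorem~\cite{Shi57}, with explicit bounds in~\cite{BK12},
provides a computable function $H(g,d)$ with the following property. Let $w$ be a
word over at most $g$ ordered letters that is not a product of at most $H(g,d)$
powers of words of length at most $d$. Then $w=w_0w_1\cdots w_dw_{d+1}$, where every
nontrivial permutation of $w_1,\dots,w_d$ gives a lexicographically smaller word.

The Amitsur--Levitzki theorem~\cite{AL50} states that any $2n$ matrices of dimension
$n$ over a commutative ring satisfy
$\sum_\sigma\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(2n)}=0$.
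Substituting the factors $w_1,\dots,w_{2n}$ gives the following.

\begin{lemma}\label{lem:shirshov}
Assign to each of at most $g$ letters a matrix of dimension $n$ over a commutative
$\Q$-algebra. Every word that is not a product of at most $H(g,2n)$ powers of words
of length at most $2n$ has a rewriting that evaluates to the zero matrix.
\end{lemma}

Put $d=2n$ and $H=H(|\Sigma|,d)$. A word $x$ is \emph{short} if $1\le|x|\le d$, and
$x[t]$ denotes the prefix of $x^\omega$ of length $t$. A word is \emph{periodic} if
it is $x[t]$ for a short $x$. Factors of periodic words are periodic. A
\emph{window} is a word that is not a product of at most $H$ periodic words.

\begin{lemma}\label{lem:window}
Every window $u$ has a rewriting $\rho_u$ such that, for every configuration $c$,
the vector $c\cdot\rho_u$ is a combination of configurations of height at most
$2|u|$.
\end{lemma}

\begin{proof}
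Assign to each letter a $Q\times Q$ matrix over the group algebra
$\Q[\Z\times\Z^m]$. An ordinary positive rule from $q$ to $q'$ that adds $j$ to the
height and $o$ to the output puts the monomial $(j,o)$ in position $(q,q')$. A reset
gives a zero row. Take $\rho_u$ from Lemma~\ref{lem:shirshov}.

If $c$ has height at most $|u|$, the claim is clear. Otherwise, the run on a word of
$\rho_u$ either takes a reset, and ends at height at most $|u|$, or takes only
ordinary positive rules. The runs of the second kind are the ones recorded by the
matrices, so they cancel.
\qed
\end{proof}

The \emph{blocks} of a word $w$ are obtained by repeatedly removing the longest
periodic prefix. They have two properties that we will use.
\begin{itemize}
\item If a block $x[t]$ is followed by a letter, then this letter is not the one that
follows $x[t]$ in $x^\omega$.
\item A factor of $w$ that contains $H+1$ consecutive blocks is a window.
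\end{itemize}
For the second property, suppose that these blocks are covered by periodic words
placed one after another. By induction and the maximality of blocks, the first $j$ of
these words reach no further than the end of the $j$th block.

\subsection*{Runs on Periodic Words}

Let $x$ be short and $q\in Q$. The \emph{free run} from $q$ on $x^\omega$ applies
positive rules only, as if the height were infinite, and stops if it takes a reset.
The \emph{ground run} is the actual run from $(q,0,0)$ on $x^\omega$.

\begin{lemma}\label{lem:runs}
There are constants $\pi\le K$, with $\pi$ a multiple of $1,\dots,d$, such that the
following hold for all short $x$ and all $q$.
\begin{enumerate}
\item If the free run takes a reset, it does so within $K$ steps.
\item Every ground run, and every free run without a reset, has a \emph{drift}
$(\mu,\nu)\in\Z\times\Z^m$: from time $K-\pi$ on, any $\pi$ consecutive steps return
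to the same state, add $\mu$ to the height and add $\nu$ to the output. Here
$|\mu|\le\pi$, and $\mu\ge0$ for ground runs.
\item If $\mu>0$, the first $t$ steps gain at least $t/K-K$ in height. If $\mu<0$, any
$t$ consecutive steps lose at least $t/K-K$. A free run with $\mu\ge0$ reaches its
lowest point within $K$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
A free run depends only on its state and its position modulo $|x|$, so it takes a
reset early or is ultimately periodic. A ground run either repeats a state and
position modulo $|x|$ at height zero, and is then periodic, or it eventually stays
positive. In the second case it continues as a free run with $\mu\ge0$. Both
situations can be detected by simulation.

There are finitely many runs to consider. Let $\pi$ be a common multiple of their
periods and of $1,\dots,d$. Let $B$ bound their preperiods and the times of the resets
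of free runs. Then $K=2B+2\pi$ has the stated properties.
\qed
\end{proof}

Put $P=\pi!$ and $C=8K$. The next lemma describes how the result of reading a long
periodic word, followed by a much shorter word $p$, depends on small changes of the
initial height and of the length. It needs at most one linear constraint, and it
needs none if the run starts low.

\begin{lemma}\label{lem:unit}
There is a computable finite set $\Co\subseteq\frac1P\Z$ with the following property.
Let $x$ be short, $q\in Q$, $\lambda\ge K$ and $|p|\le\lambda$. Let $D\subseteq\N^2$ be
a nonempty set of pairs $(h,t)$ such that
\begin{enumerate}
\item[(i)] in each coordinate, any two pairs differ by a multiple of $P$ of absolute
value at most $\lambda$;
\item[(ii)] $t\ge C^2\lambda$ on $D$;
\item[(iii)] either $h$ is constant on $D$, or $h>2\lambda$ on $D$.
\end{enumerate}
Let $\Phi(h,t)=(q,h,0)\cdot x[t]\,p$. Then there is a linear form $\ell$ with
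coefficients in $\Co$ such that, on each level set of $\ell$ in $D$:
\begin{itemize}
\item the state of $\Phi$ is constant;
\item its height and output are affine in $(h,t)$, and their linear parts have
coefficients in $\Co$;
\item its height is either constant or greater than $2\lambda$ throughout.
\end{itemize}
Moreover:
\begin{enumerate}
\item[(a)] if $\ell\ne0$, then on each level set the height of $\Phi$ is constant and at
most $C\lambda$;
\item[(b)] if $h$ is constant and at most $C\lambda$, then $\ell=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\in\N\cup\{\infty\}$ be the first time at which the run from $(q,h,0)$ on
$x^\omega$ has height zero. Until then it follows the free run.

We claim that either $\tau=\infty$ on all of $D$, or the following hold. The time $\tau$
and the output at time $\tau$ are affine in $h$, the state at time $\tau$ is constant,
and the values of $\tau$ differ by multiples of $\pi$ of size at most $\pi\lambda$.

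This is trivial if $h$ is constant, so let $h>2\lambda>K$. If the free run takes a
reset, then $\tau$ is the time of that reset, and the output depends on $h$ through its
term $h\,o'$. If it has drift $\mu\ge0$, then $\tau=\infty$. If it has drift $\mu<0$,
then raising $h$ by $|\mu|$ increases $\tau$ by $\pi$, preserves the state and adds
$\nu$ to the output. Since $|\mu|$ divides $P$, the claim follows.

We now describe the configuration after $x[t]$. In each case its state will be constant
on the level sets of $\ell$, and its height and output will be affine. The height will
be either constant or greater than $3\lambda$ throughout. If $\ell\ne0$, it will be
constant and at most $7K\lambda$.

\emph{Case 1: $\tau=\infty$.} The run is free and $\mu\ge0$. Up to additive constants,
the height is $h+\mu t/\pi$ and the output is $\nu t/\pi$. If $\mu>0$, the height is at
least $t/K-K>3\lambda$, and we take $\ell=0$. If $\mu=0$, we also take $\ell=0$, unless
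the height is not constant and is at most $3\lambda$ somewhere. In that event it is at
most $4\lambda$ everywhere, and we take $\ell=h$.

In the remaining cases $\tau$ is finite. Put $\theta=t-\tau$. This is an affine function
whose values on $D$ differ by multiples of $\pi$, and by at most $2K\lambda$.

\emph{Case 2: $\theta\ge5K\lambda$ on $D$.} The last $\theta$ steps follow one fixed
ground run, on a conjugate of $x$, with some drift $(\mu',\nu')$. So the state is
constant, and height and output are affine. The height is constant if $\mu'=0$, and at
least $\theta/K-K>3\lambda$ otherwise. We take $\ell=0$.

\emph{Case 3: $\theta\le-5K\lambda$ on $D$.} As $\tau>t>K$ and $\tau$ is finite, the run
is free and $\mu<0$. Height and output are given by the formulas of Case~1. The next
$|\theta|$ steps would lead to height zero, so the height is at least
$|\theta|/K-K>3\lambda$. We take $\ell=0$.

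\emph{Case 4: otherwise.} Then $|\theta|\le7K\lambda$ on $D$. We let $\ell$ be the linear
part of $\theta$, and fix a value of $\theta$. If $\theta\ge0$, then state and height are
those of a fixed ground run after $\theta$ steps, and the output differs by a constant
from that at time $\tau$. If $\theta<0$, then the run is free with $\mu<0$, as in Case~3.
The pairs in the level set differ by multiples of $(|\mu|,\pi)$, so state and height are
constant and the output is affine. In both situations the height is at most $|\theta|$.

It remains to read $p$. If the height is constant, this adds a constant to the output and
raises the height by at most $\lambda$. Since $7K\lambda+\lambda\le C\lambda$, we
get~(a). If the height exceeds $3\lambda$ throughout, then all runs take the same rules on
$p$. If none of these is a reset, the height changes by a constant and stays above
$2\lambda$. Otherwise the height becomes constant, and the first reset adds an affine
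function to the output.

All coefficients that occur are formed from $\pi$, the drifts and the vectors $o'$ in
finitely many ways, and their denominators divide $P$. This defines $\Co$.

For (b), let $h\le C\lambda$ be constant. In Case~1 we chose $\ell=0$. If $\tau$ is
finite, then $\tau\le K(h+K)\le2KC\lambda$ by Lemma~\ref{lem:runs}. So
$\theta\ge(C^2-2KC)\lambda\ge5K\lambda$, and we are in Case~2.
\qed
\end{proof}

\subsection*{Words with Many Long Blocks}

We will apply Lemma~\ref{lem:unit} up to four times in a row, to blocks whose lengths are
changed by amounts $\delta_1,\dots,\delta_4$. The resulting forms $\ell$, heights and
outputs are affine in the $\delta_j$. The coefficients of their linear parts lie in a
computable finite set $\Co'$, obtained by composing at most four maps with coefficients in
$\Co$. We include $0$ in $\Co'$.

Consider any $R\le4(m+1)$ and any homogeneous system of fewer than $R$ linear equations in
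$R$ unknowns, with coefficients in $\Co'$. Choose for it a nonzero solution in $P^4\Z^R$.
There are finitely many such systems. Let $s$ be the sum of the maximum norms of all chosen
solutions. Define
\begin{gather*}
 M=3H+8,\qquad
 \lambda_0=K+2s+\lceil 8s\max\{|\gamma|:\gamma\in\Co'\}\rceil,\\
 \lambda_{j+1}=2C^2(2M+1)\lambda_j,\qquad \Theta=\lambda_{2M+2}.
\end{gather*}
A block is \emph{long} if its length is at least $\Theta$.

\begin{lemma}\label{lem:long}
A word with at least $(m+2)(2M+2)$ long blocks is reducible.
\end{lemma}

\begin{proof}
Let $w$ be such a word. The \emph{neighbourhood} of a block consists of that block and the
$M$ blocks on either side. Choose $m+1$ long blocks whose neighbourhoods are complete and
disjoint, each followed by a block that belongs to none of them.

\emph{Sites.}
Consider one of these neighbourhoods. The $2M+2$ open intervals
$\bigl(\lambda_j/(2M+1),\,2C^2\lambda_j\bigr)$, for $0\le j\le2M+1$, are disjoint. So one
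of them contains the length of no block in the neighbourhood. Let $\lambda$ be the
corresponding $\lambda_j$. Call a block of the neighbourhood \emph{big} if its length is at
least $2C^2\lambda$, and \emph{small} otherwise. The central block is big, and the small
blocks have total length at most $\lambda$. We select a factor
\[
 p_0\,x_1[t_1]\,p_1\cdots x_r[t_r]\,p_r ,
\]
called a \emph{site}, in which the $x_j[t_j]$ are big blocks and the $p_j$ consist of small
blocks.
\begin{itemize}
\item If there are at least four big blocks, take four successive ones, with
$p_0=p_4=\eps$. This is an \emph{open} site, and $r=4$.
\item Otherwise there are $H+2$ consecutive small blocks on each side of the central block.
On each side, the last $H+1$ of them form a window. The site extends from the start of the
left window to the end of the right one. This is a \emph{closed} site, and $1\le r\le3$.
\end{itemize}
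Every big block of a site is followed by a letter that lies in none of the chosen windows.

\emph{The rewriting.}
Number the big blocks of all sites from left to right as $1,\dots,R$. Then $R\le4(m+1)$.
Let
\[
 \mathit{Box}=\{\delta\in P^4\Z^R: |\delta_j|\le s\text{ for all }j\}.
\]
For $\delta\in\mathit{Box}$, let $W(\delta)$ be the polynomial obtained from $w$ by replacing
each big block $x_j[t_j]$ of a site by $x_j[t_j+\delta_j]$, and each chosen window $u$ by
$\rho_u$.

Let $b$ be the letter that follows the $j$th big block in $w$, and let $a\ne b$ be the letter
that follows $x_j[t_j]$ in $x_j^\omega$. Call the sign $+$ \emph{good for $j$} if $a<b$, and the
sign $-$ otherwise. Note that $|x_j|$ divides $\delta_j$. Suppose that this block is the leftmost
part of $w$ that is changed, and that $\delta_j$ has the good sign. Then the new word has the
smaller letter at the first position where it differs from $w$.

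Let $\E$ be the set of the solutions chosen above for $R$ unknowns, each multiplied by $\pm1$ so
that its first nonzero coordinate has the good sign. For $S\subseteq\E$, put
$\delta_S=\sum_{e\in S}e$, which lies in $\mathit{Box}$. If $S$ is nonempty, then $\delta_S$ is
nonzero and its first nonzero coordinate has the good sign. Define
\[
 \Gamma=\sum_{S\subseteq\E}(-1)^{|S|}\,W(\delta_S).
\]
The word $w$ has coefficient $1$ in $\Gamma$. Every other word of $\Gamma$ has the smaller letter
at the first position where it differs from $w$.

We will show that $\Gamma$ vanishes on $\A$. Since the output includes the Parikh image, the part
of $\Gamma$ with Parikh image $\Psi(w)$ then vanishes as well, and this part is a rewriting of $w$.

\emph{Cells.}
Fix a configuration $c$. By Lemma~\ref{lem:window}, the vector $c\cdot W(\delta)$ is unchanged if,
at the end of each chosen window, we discard all configurations of height greater than $2\lambda$.
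Here $\lambda$ is the parameter of that window's site. After inserting these filters, expand every
$\rho_u$ into words, and fix one word for each window. Let $F(\delta)$ be the configuration reached
from $c$ on the resulting word, or $0$ if the run is discarded. It suffices to prove
\begin{equation}\label{eq:cancel}
 \sum_{S\subseteq\E}(-1)^{|S|}F(\delta_S)=0 .
\end{equation}

We partition $\mathit{Box}$ into \emph{cells} by following the word from left to right. Each cell is
the set of all points of $\mathit{Box}$ that satisfy certain linear equations, whose homogeneous
parts have coefficients in $\Co'$. On each cell, the current state is constant, and the current
height and output are affine in $\delta$. Outside the sites, the height will be constant as well, so
that reading the fixed words there only adds a constant to the output. If the runs of a cell are
discarded, we stop refining it. We show that a site with $r$ big blocks adds at most $r-1$ equations.

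After $p_0$, the height is constant on the cell. For $j=1,\dots,r$, apply Lemma~\ref{lem:unit} to the
word $x_j[t_j+\delta_j]\,p_j$, where we number blocks within the site. The set $D$ consists of the
pairs formed by the current height and the length $t_j+\delta_j$, as $\delta$ ranges over the cell.
If $\ell\ne0$, split the cell into the level sets of $\ell$. The hypotheses hold for the following
reasons.
\begin{itemize}
\item Before the $j$th block, heights differ by multiples of $P^{5-j}$, because
$\Co\subseteq\frac1P\Z$. Differences of heights and of lengths are at most $\lambda_0\le\lambda$.
This gives~(i).
\item We have $t_j+\delta_j\ge2C^2\lambda-s\ge C^2\lambda$, which gives~(ii).
\item Hypothesis (iii) is clear for $j=1$. For $j>1$ it is part of the conclusion of the previous
application.
\end{itemize}

In an open site, (a) and (b) show that two consecutive blocks cannot both add an equation. So the four
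blocks add at most two. At the end of the site we add one more, which fixes the height. This makes at
most $3=r-1$ equations.

In a closed site, the runs that survive the left window have height at most $3\lambda\le C\lambda$
after $p_0$. By (b), the first block adds no equation, so at most $r-1$ are added. At the end of $p_r$,
the height is either constant on the cell or greater than $2\lambda$ throughout. In the second case the
right window discards all runs of the cell. So the height is constant on every surviving cell.

\emph{Cancellation.}
There are $m+1$ sites, so each final cell is defined by at most $R-m-1$ equations. On such a cell,
either $F=0$, or $F$ has constant state and height, and its output is affine with linear coefficients in
$\Co'$. Take the homogeneous parts of the defining equations. If $F\ne0$, add the $m$ equations saying
that the linear part of the output is zero. This system has fewer than $R$ equations, so some $e\in\E$
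solves it. Assign this $e$ to the cell. If $\delta$ lies in the cell and $\delta\pm e\in\mathit{Box}$,
then $\delta\pm e$ lies in the same cell and $F(\delta\pm e)=F(\delta)$.

Given $S\subseteq\E$, let $e$ be the vector assigned to the cell of $\delta_S$. Obtain $S'$ from $S$ by
adding $e$ if it is absent and removing it if it is present. Then $\delta_{S'}$ lies in the same cell as
$\delta_S$, so $S\mapsto S'$ is an involution. It changes the parity of $|S|$ and preserves
$F(\delta_S)$. This proves~\eqref{eq:cancel}.
\qed
\end{proof}

\subsection*{The Parts Between Long Blocks}

\begin{proof}[of Theorem~\ref{thm:height}]
Let $w$ be a word that is not reducible. By Lemma~\ref{lem:long}, it has fewer than $(m+2)(2M+2)$ long
blocks. Each of these is a product of two powers of words of length at most $d$. It remains to treat a
maximal factor $w'$ that consists of blocks that are not long.

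Put $L=(H+2)\Theta$, and let $\W$ be the set of windows of length $L$, ordered lexicographically. Every
factor of $w'$ of length $L$ contains $H+1$ consecutive blocks, and so belongs to $\W$. Thus either
$|w'|<L$, or
\[
 w'=u_0u_1\cdots u_j\,u'\qquad\text{with all }u_i\in\W\text{ and }|u'|<L .
\]

Let $V$ be the span of the configurations of height at most $2L$. For $u\in\W$, the polynomial $\rho_u$
maps every configuration into $V$, and its action commutes with translations of the output. So it acts on
$V$ as a matrix of dimension $n'=n(2L+1)$ over the commutative algebra $\Q[\Z^m]$. Put
$H'=H(|\Sigma|^L,2n')$.

Suppose that $u_1\cdots u_j$, as a word over the alphabet $\W$, is not a product of at most $H'$ powers of
words of length at most $2n'$. By Lemma~\ref{lem:shirshov}, it has a rewriting over $\W$ that acts as zero
on $V$ once each letter $u$ is replaced by $\rho_u$. Let $\Gamma$ be the polynomial over $\Sigma$ that
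results from this replacement.

All words of $\W$ have the same length, so the lexicographic orders over $\W$ and over $\Sigma$ agree.
Hence $\Gamma$ is a rewriting of $u_1\cdots u_j$ over $\Sigma$. Then $\rho_{u_0}\Gamma$ is a rewriting of
$u_0u_1\cdots u_j$ that vanishes on $\A$. This makes $w$ reducible, a contradiction.

So $w'$ is a product of at most $H'+2$ powers of words of length at most $2n'L$. There are at most
$(m+2)(2M+2)$ such factors $w'$. Therefore $w\in\B_N$ for
\[
 N=\max\{\,2n'L,\ (m+2)(2M+2)(H'+4)\,\}.
\]
\qed
\end{proof}

\end{document}
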